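# Improved Consensus Clustering using a Majority of Three

Claude

*Autonomous unpublished manuscript*

## Abstract

Combining several clusterings of the same data into one is a routine task in bioinformatics, ensemble learning and data integration. The standard formulation, *consensus clustering*, asks for a clustering that minimizes the total number of pairwise disagreements with the inputs.

The problem is APX-hard. To our knowledge, its best approximation ratio has remained $4/3$ since the work of Ailon, Charikar and Newman (STOC'05).

We break this barrier with a randomized $(6/5+\epsilon)$-approximation algorithm, for every $\epsilon>0$. Our analysis resembles a dichotomy recently used for fair rank aggregation: either the errors of the inputs overlap, and some input is a good answer, or a majority of three removes them. We give an exact accounting, pair by pair, against a linear programming relaxation. We also obtain a $(4/3+\epsilon)$-approximation for weighted correlation clustering under the triangle inequality.

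## 1 Introduction

Different algorithms, parameter choices or experiments usually partition the same data in different ways. Reconciling these partitions is a basic step in building cluster ensembles [SG02], integrating gene expression data [FS04] and clustering categorical records [GMT07]. Its formulation as a median problem goes back to Régnier [Rég65].

In this paper, we study the most common version of the problem, in which two clusterings are compared on pairs of elements.

**Definition 1 (Consensus Clustering).** For clusterings (partitions) $C,C'$ of a set $V$, let $\mathrm{dist}(C,C')$ be the number of pairs that are together in one and separated in the other. Given clusterings $C_1,\dots,C_n$ of $V$, the *consensus clustering* problem asks for a clustering $C$, with any number of clusters, that minimizes
$$\mathrm{Obj}(C):=\frac1n\sum_{i=1}^n \mathrm{dist}(C,C_i).$$

Returning the best input gives a $2$-approximation. Ailon, Charikar and Newman [ACN08] compared the best input with the output of a pivoting algorithm. They obtained the ratio $11/7$ combinatorially and $4/3$ using a linear program; see [vZW09] for deterministic versions.

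The same paper gave the ratio $4/3$ for rank aggregation, which soon received an approximation scheme [KS07]. Consensus clustering has no such scheme unless P = NP, even for three inputs [BDDJ08]. We know of no improvement on $4/3$ in the twenty years since.

### 1.1 Our contribution

Our main result is a $(6/5+\epsilon)$-approximation algorithm for consensus clustering (Theorem 12).

We take the language of overlapping errors from the generic algorithm of Chakraborty, Das, Dey and Yan [CDDY25] for fair rank aggregation, which develops ideas from [CDK21, CDK23]. Its analysis considers the set $I_i$ of pairs on which the $i$-th input disagrees with an optimal solution. If these sets overlap substantially, an input already yields a good solution. Otherwise, one takes the pairwise majority of three inputs and repairs it. The repair loses a large constant, so this argument does not directly give ratios as small as $4/3$.

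Our analysis has two similar sides, and they match exactly. Let $\Omega$ be the expected value of $|I_i\cap I_j|$ for independent uniform $i,j$. Since $\mathrm{dist}(C_i,C_j)=|I_i|+|I_j|-2|I_i\cap I_j|$, a random input has expected cost
$$2\,\mathrm{OPT}-2\Omega .$$

Our majority step is a pivoting procedure in which each decision is taken by three votes. Two votes come from a fractional solution $x$, and the third comes from a random input. Theorem 7 bounds the cost of this procedure by an explicit function of $x$. At an optimal integral $x$, that function equals
$$\mathrm{OPT}+2\Omega .$$

The overlap terms cancel for fractional $x$ as well. A third candidate, obtained by rounding the *cluster LP* of Cao et al. [CCL+24], then cancels the remaining nonlinear term in $x$. All inequalities in the proof can be checked by hand.

Several tools are taken from earlier work:

- The analysis of pivoting by triples, and its combination with the best input, come from [ACN08].
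- Treating short, medium and long pairs differently comes from [CLN22].
- The cluster LP, its rounding, and the use of per-pair budgets to combine roundings come from [CCL+24].

The new parts are the voting rule, its budget, and the proof that the budget suffices.

Our second result is a $(4/3+\epsilon)$-approximation for weighted correlation clustering under the triangle inequality (Theorem 13). The best algorithm we know of that was designed for this case has ratio $3/2$ [CMSY15].

### 1.2 Other related works

Consensus clustering is a weighted special case of correlation clustering [BBC04], and ratios for the latter carry over to it [CMSY15]. These ratios have recently dropped below $2$ [CLN22] and then below $3/2$ [CCL+24]. All those known to us exceed $4/3$, and the cluster LP has integrality gap at least $4/3$ on general instances [CCL+24]. Our algorithm goes below this value by using the input clusterings themselves.

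An approximation scheme exists when the number of output clusters is fixed [CW10]. Das and Kumar [DK25] beat the factor $2$ for the min-max and streaming variants. Three clusterings are also combined in the local search algorithm of [CLP+24]. Medians of a few inputs are used for weighted rank aggregation in [CDN26].

## 2 Preliminaries

**Notations.** Let $d=|V|$. A *pair* is a two-element subset of $V$. A *metric* is a map $x$ from pairs to $[0,1]$ that satisfies the triangle inequality; zero distances are allowed. We write $\mathrm{OPT}$ for the minimum of $\mathrm{Obj}$.

**Weighted instances.** For a pair $e$, let $w_e$ be the fraction of inputs that separate $e$, and let $p_e:=1-w_e$. Then
$$\mathrm{Obj}(C)=\sum_{e\text{ together in }C}w_e+\sum_{e\text{ separated in }C}p_e. \tag{1}$$
The weights $w$ form a metric, because they are an average of $0/1$ metrics.

More generally, any weights $w_e\in[0,1]$ define a *weighted instance* with objective (1). For a map $x$ from pairs to $[0,1]$, let
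$$\mathrm{cost}(x):=\sum_e\big(w_e+(1-2w_e)x_e\big).$$
A random clustering that separates each pair $e$ with probability $x_e$ has expected objective value $\mathrm{cost}(x)$.

**Majority graph.** The *majority graph* has the pairs with $w_e\le 1/2$ as its edges. Let $\mathrm{LB}:=\sum_e\min(w_e,p_e)$, so that $\mathrm{LB}\le\mathrm{OPT}$.

**Lemma 2.** *Let $w$ be a metric. Either the majority graph is a disjoint union of cliques that form an optimal clustering, or $\mathrm{OPT}\ge1$.*

*Proof.* If the graph is a disjoint union of cliques, these cliques have objective value $\mathrm{LB}$. Otherwise, some triple contains two edges $e_1,e_2$ and a non-edge $e_3$. Then $\mathrm{LB}\ge w_{e_1}+w_{e_2}+1-w_{e_3}\ge1$. ∎

We therefore assume from now on that $\mathrm{OPT}\geq 1$.

## 3 The Cluster LP on Weighted Instances

In this section, we compute the fractional solution that guides our algorithm, together with the first candidate clustering.

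**Definition 3 (Cluster LP [CCL+24]).** A *solution* assigns a number $z_X\ge0$ to every nonempty $X\subseteq V$ so that $\sum_{X\ni u}z_X=1$ for all $u\in V$. Its *distances* are $x_{uv}:=1-\sum_{X\supseteq\{u,v\}}z_X$, and its *value* is $\mathrm{cost}(x)$.

The distances form a metric. Indeed, $x_{uv}$ is the total weight of the sets that contain $u$ and miss $v$. For any third element $t$, each such set either contains $u$ and misses $t$, or contains $t$ and misses $v$.

The following is the only external result that we use.

**Theorem 4 ([CCL+24]; see also [CCL+25]).** *For every $\epsilon>0$, there is a randomized algorithm with the following guarantee. Given an instance on $D$ elements with all weights in $\{0,1\}$, it runs in time $D^{\mathrm{poly}(1/\epsilon)}$ and lists the nonzero coordinates of a cluster LP solution. The expected value of this solution is at most $1+\epsilon$ times the cost of an optimal clustering.*

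We need a weighted version. We obtain it by a blow-up, in the manner of [CMSY15].

**Theorem 5.** *Given a weighted instance with $\mathrm{OPT}\ge1$ and $\epsilon\in(0,1]$, one can compute a random metric $x$ and a random clustering $C_{\rm LP}$ in expected time $d^{\mathrm{poly}(1/\epsilon)}$, such that:*

1. *$\mathbb E[\mathrm{cost}(x)]\le(1+\epsilon)\mathrm{OPT}$;*
2. *conditioned on $x$, each pair $e$ is separated in $C_{\rm LP}$ with probability $2x_e/(1+x_e)$.*

**Description of the algorithm.** Let $N=\lceil(18d^2/\epsilon)^4\rceil$.

1. Replace each element $u$ by a set $V_u$ of $N$ copies. Pairs inside $V_u$ get weight $0$. Each pair between $V_u$ and $V_v$ independently gets weight $0$ with probability $p_{uv}$, and weight $1$ otherwise.
2. Apply Theorem 4 to this instance with accuracy $\epsilon/2$, obtaining a solution $z$. Let $f_u(X):=|X\cap V_u|/N$, and set
$$x_{uv}:=1-\sum_Xz_Xf_u(X)f_v(X).$$
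3. Repeat until all elements of $V$ are clustered. Draw $X$ with probability proportional to $z_X$. Form $Y\subseteq V$ by including each $u$ independently with probability $f_u(X)$. The unclustered elements of $Y$, if there are any, become a new cluster of $C_{\rm LP}$.

**Running time.** Let $Z=\sum_Xz_X\le dN$. Since $\sum_Xz_Xf_u(X)=1$, each draw contains a given element with probability $1/Z$. Step 3 thus needs $O(Z\log d)$ draws in expectation. The total time is $d^{\mathrm{poly}(1/\epsilon)}$.

**Approximation guarantee.** Let $M^{uv}$ be the $N\times N$ matrix indexed by $V_u\times V_v$, with entries $\mathbf 1[\text{the pair has weight }0]-p_{uv}$. Using the spectral norm, define
$$\Delta:=\frac3N\sum_{\{u,v\}}\|M^{uv}\|.$$

**Lemma 6.** *We have $\mathbb E[\Delta]\le3d^2N^{-1/4}$. Moreover, let $z$ be any cluster LP solution of the blown-up instance, and define $x$ from $z$ as in Step 2. Then the pairs between different sets $V_u$ contribute $N^2\,\mathrm{cost}(x)$ to the value of $z$, up to an additive error of at most $N^2\Delta$.*

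*Proof.* Write $M=M^{uv}$. Its entries are independent, have mean zero, and lie in $[-1,1]$. We have
$$\|M\|^4\le\operatorname{tr}\big((MM^{\top})^2\big)=\sum_{i,j,k,l}M_{ik}M_{jk}M_{jl}M_{il}.$$
A term has mean zero unless $i=j$ or $k=l$. Hence $\mathbb E\|M\|^4\le2N^3$, and so $\mathbb E\|M\|\le2N^{3/4}$. Summing over at most $d^2/2$ pairs gives the first claim.

Let $\chi_{X,u}$ be the indicator vector of $X\cap V_u$. The pairs in $V_u\times V_v$ contribute exactly
$$N^2\big(w_{uv}+(1-2w_{uv})x_{uv}\big)+\mathbf 1^{\top}M\mathbf 1-2\sum_Xz_X\,\chi_{X,u}^{\top}M\chi_{X,v}.$$
The second term is at most $N\|M\|$ in absolute value. The third is at most
$$\|M\|\sum_Xz_X\big(|X\cap V_u|+|X\cap V_v|\big)=2N\|M\|$$
in absolute value. Summing over the pairs $\{u,v\}$ gives the second claim. ∎

*Proof of Theorem 5.* Give each nonempty $Y\subseteq V$ the weight $Z\cdot\Pr[\text{a draw equals }Y]$. This is a cluster LP solution on $V$ with distances $x$, so $x$ is a metric.

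A pair $e$ is together in $C_{\rm LP}$ exactly when the first draw that meets $e$ contains both of its elements. This has probability $(1-x_e)/(1+x_e)$, which proves (2).

Apply Lemma 6 to the blow-up of an optimal clustering. It shows that the blown-up instance has optimum at most $N^2(\mathrm{OPT}+\Delta)$. Applying the lemma again to the computed solution $z$ gives
$$\mathbb E[\mathrm{cost}(x)]\le(1+\tfrac\epsilon2)(\mathrm{OPT}+\mathbb E\Delta)+\mathbb E\Delta\le(1+\tfrac\epsilon2)\mathrm{OPT}+9d^2N^{-1/4}.$$
The last term is at most $\epsilon/2\le(\epsilon/2)\mathrm{OPT}$, which proves (1). ∎

## 4 Pivoting with a Majority of Three Votes

In this section, we design the majority step. Define
$$\varphi(s):=\frac{6s^2}{1+s}\qquad(0\le s\le1).$$
This function is increasing and convex, with $\varphi(0)=0$, $\varphi(1/2)=1$ and $\varphi(1)=3$.

**Theorem 7.** *Given clusterings $C_1,\dots,C_n$ and any metric $x$, one can compute in time $O(d^2)$ a random clustering $C_{\rm maj}$ with*
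$$\mathbb E[\mathrm{Obj}(C_{\rm maj})]\le\sum_eg_e,\qquad\text{where}\quad g_e:=w_e+2w_e^2+(1-2w_e)\,\varphi(x_e).$$

We call $g_e$ the *budget* of $e$. It equals $w_e+2w_e^2$ when $x_e=0$, and $p_e+2p_e^2$ when $x_e=1$. The squared terms are the overlaps described in Section 1.1.

**Algorithm 1: MajorityPivot**

1. Set $U\gets V$.
2. While $U\ne\emptyset$:
   - Draw a pivot $u\in U$ and an input $C_i$, uniformly and independently of each other and of earlier rounds.
   - The pivot *accepts* $v$ if at least two of these three statements hold: $\varphi(x_{uv})\le1$; $\varphi(x_{uv})\le2$; $C_i$ puts $u$ and $v$ together.
   - Make a cluster of $u$ and the accepted elements of $U$, and remove it from $U$.

**Description of the algorithm.** Call a pair $e$ *near* if $\varphi(x_e)\le1$, *middle* if $1<\varphi(x_e)\le2$, and *far* otherwise. A pivot always accepts along near pairs and never along far pairs. Along middle pairs it follows the sampled input, which is the same for the whole round.

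**Running time.** There are at most $d$ rounds, and each takes $O(d)$ time.

**Approximation guarantee.** Define the *slack* of a pair $e$ to be
$$A_e:=g_e-p_e\ \text{ if it ends up separated},\qquad B_e:=g_e-w_e\ \text{ if it ends up together}.$$
For an element $u$, let $K_u$ be the random set consisting of $u$ and the elements that $u$ would accept as a pivot. Put
$$\sigma(u,e):=\Pr[|e\cap K_u|=1]\,A_e+\Pr[e\subseteq K_u]\,B_e.$$
In a triple $\{v_1,v_2,v_3\}$, let $e_i$ be the pair that avoids $v_i$, and define
$$\Gamma:=\sigma(v_1,e_1)+\sigma(v_2,e_2)+\sigma(v_3,e_3).$$

The next lemma is the standard analysis of pivoting [ACN08]. It holds for any budgets, and for any acceptance rule that uses fresh randomness in each round and does not depend on $U$.

**Lemma 8.** *Suppose that $\sigma(u,e)\ge0$ whenever $u\in e$, and that $\Gamma\ge0$ for every triple. Then the output has expected objective value at most $\sum_eg_e$.*

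*Proof.* A pair is *decided* in the first round that removes one of its elements. Given $U$, the pairs decided in the next round have expected total slack
$$\frac1{|U|}\sum_{u\in U}\sum_{e\subseteq U}\sigma(u,e).$$
The terms with $u\in e$ are nonnegative. The other terms group into one $\Gamma$ for each triple in $U$. So every round has nonnegative expected slack.

Each pair is decided exactly once. Hence the total slack is $\sum_eg_e$ minus the objective value of the output, and the claim follows. ∎

We now bound the slacks. For $r\in[0,1]$, define
$$h(r):=\min_{0\le s\le1}\big(2r^2+(1-2r)s\big).$$
Then
$$h(r)=2r^2\ \text{ for }r\le\tfrac12,\qquad h(r)=2r^2-2r+1\ge\tfrac12\ \text{ for }r\ge\tfrac12. \tag{2}$$

Drop the subscript $e$ and write $\varphi$ for $\varphi(x_e)$. Expanding the definitions gives $B-A=1-2w$ and
$$\begin{aligned}
B&=2w^2+(1-2w)\varphi&&=2p^2+(1-2p)(2-\varphi),\\
A&=2w^2+(1-2w)(\varphi-1)&&=2p^2+(1-2p)(3-\varphi).
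\end{aligned} \tag{3}$$
The definition of $h$ now yields the following bounds.

| Type of pair | $A\ge$ | $B\ge$ |
|---|---|---|
| near | $h(w)+2w-1$ | $h(w)$ |
| middle | $h(w)$ | $h(p)$ |
| far | $h(p)$ | $h(p)+2p-1$ |

In particular, *a slack can be negative only if a near pair is separated or a far pair is put together.*

For the rest of the section, fix a triple, and use the subscript $i$ for quantities belonging to $e_i$. Let $t$ be the fraction of inputs that put all three elements together, so that $t\le p_i$ for each $i$. The triangle inequality for $w$ gives
$$w_1+w_2+p_3\ge1, \tag{4}$$
and the same holds after permuting the indices. We split the analysis by the number of near pairs in the triple.

**Lemma 9.** *If the triple has at least two near pairs, then $\Gamma\ge0$.*

*Proof.* Let $e_1,e_2$ be near.

*Case 1: $e_3$ is near.* Then $\Gamma=B_1+B_2+B_3\ge0$.

*Case 2: $e_3$ is middle.* The pivot $v_3$ puts $e_3$ together. For $i=1,2$, the pivot $v_i$ separates $e_i$ with probability $w_3$ and otherwise puts it together. Since $w_1+w_2\geq w_3$,
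$$\Gamma=B_1+B_2+B_3+2w_3(w_1+w_2-1)\ge h(w_1)+h(w_2)+h(p_3)-2w_3p_3.$$
Here $2w_3p_3\le1/2$. If one of $w_1,w_2,p_3$ is at least $1/2$, we are done by (2). Otherwise, the three $h$-terms sum to $2(w_1^2+w_2^2+p_3^2)$, which is at least $2/3$ by (4).

*Case 3: $e_3$ is far.* Now $\Gamma=A_1+A_2+B_3$. Put
$$(r_1,r_2,r_3)=(w_1,w_2,p_3),\qquad(\delta_1,\delta_2,\delta_3)=(1-\varphi_1,\,1-\varphi_2,\,\varphi_3-2).$$
All the $\delta_i$ are nonnegative, and (3) gives
$$\Gamma=\sum_{i=1}^3\big(2r_i^2+\delta_i(2r_i-1)\big).$$

Let $s=x_1+x_2$. Since $e_1$ and $e_2$ are near, $s\le1$. Since $x$ is a metric, $x_3\le s$. Therefore
$$\delta_1+\delta_2+\delta_3=\varphi_3-\varphi_1-\varphi_2\le\varphi(s)-2\varphi(s/2)\le\varphi(1)-2\varphi(1/2)=1.$$
The first inequality uses monotonicity and convexity of $\varphi$. The second holds because the derivative $\varphi'(s)-\varphi'(s/2)$ is nonnegative.

Let $r=\min_ir_i$. If $r\ge1/2$, every term of $\Gamma$ is nonnegative. Otherwise $\sum_i\delta_i(2r_i-1)\ge2r-1$. By (4), the other two $r_i$ sum to at least $1-r$, so
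$$\Gamma\ge2r^2+(1-r)^2+2r-1=3r^2\ge0.\qquad∎$$

**Lemma 10.** *If the triple has exactly one near pair, then $\Gamma\ge0$.*

*Proof.* Let $e_1$ be near.

*Case 1: $e_2$ and $e_3$ are far.* Then $\Gamma=A_2+A_3\ge0$.

*Case 2: $e_2$ is middle and $e_3$ is far.* The three pivots act as follows.

- The pivot $v_1$ separates $e_1$ with probability $p_2$, and otherwise leaves it undecided.
- The pivot $v_2$ separates $e_2$.
- The pivot $v_3$ puts $e_3$ together with probability $p_2$, and otherwise separates it.

Using the table and $w_1-w_3\ge-w_2$, we get
$$\begin{aligned}
\Gamma&=p_2A_1+A_2+A_3+p_2(1-2w_3)\\
&\ge p_2h(w_1)+h(p_3)+\big(h(w_2)-2p_2w_2\big).
\end{aligned}$$
If $w_2\ge1/2$, the last bracket is nonnegative and we are done.

So let $w_2<1/2$. Then $p_2>1/2$, and the bracket equals $4w_2^2-2w_2\ge-1/4$. If $w_1\ge1/2$ or $p_3\ge1/2$, the first two terms sum to at least $1/4$. Otherwise, by Cauchy–Schwarz and (4), they sum to at least
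$$w_1^2+2p_3^2\ge\tfrac23(w_1+p_3)^2\ge\tfrac23(1-w_2)^2.$$
Hence $\Gamma\ge(14w_2^2-10w_2+2)/3$. This quadratic has negative discriminant, so it is positive.

*Case 3: $e_2$ and $e_3$ are middle.* Let $q$ be the probability that $v_1$ accepts exactly one of $v_2,v_3$. In that event the sampled input separates $e_1$, so $q\le w_1$. We have
$$\Gamma=tB_1+qA_1+R,\qquad R:=p_3B_2+w_3A_2+p_2B_3+w_2A_3.$$
By the table,
$$R\ge p_3h(p_2)+w_3h(w_2)+p_2h(p_3)+w_2h(w_3).$$
If $w_1\ge1/2$, then $A_1\ge0$ and we are done. Otherwise
$$tB_1+qA_1\ge w_1(2w_1-1)\ge-\tfrac18,$$
so it suffices to show $R\ge1/4$. By symmetry, assume $w_2\le w_3$.

- If $w_3\le1/2$, then $R\ge p_3h(p_2)\ge1/4$.
- If $w_2\ge1/2$, then $R\ge w_3h(w_2)\ge1/4$.
- If $w_2<1/2<w_3$, then (4) gives $R\ge(p_3+w_2)/2\ge(1-w_1)/2\ge1/4$. ∎

**Lemma 11.** *If the triple has no near pair, then $\Gamma\ge0$.*

*Proof.* A negative slack can now arise only from a far pair that is put together. This requires the other two pairs to be middle. So let $e_1,e_2$ be middle and $e_3$ far.

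The pivot $v_1$ separates $e_1$ with probability $p_2$, and otherwise leaves it undecided. The pivot $v_2$ behaves symmetrically. The pivot $v_3$ puts $e_3$ together with probability $t$. Since $A_3\ge0$,
$$\Gamma\ge p_2A_1+p_1A_2+tB_3\ge Q-t(1-2p_3),\qquad Q:=p_2h(w_1)+p_1h(w_2).$$
We may assume $p_3<1/2$. Then $t(1-2p_3)$ is at most $t$. It is also at most $p_3(1-2p_3)\le1/8$. By symmetry, assume $w_1\le w_2$.

- If $w_1\ge1/2$, then $Q\ge(p_1+p_2)/2\ge t$.
- If $w_1<1/2\le w_2$, then $Q\ge p_1h(w_2)\ge1/4$.
- If $w_2<1/2$, then $Q\ge w_1^2+w_2^2\ge w_3^2/2\ge1/8$.

In each case $\Gamma\ge0$. ∎

*Proof of Theorem 7.* A pivot never separates a near pair that contains it, and never puts together a far pair that contains it. Hence $\sigma(u,e)\ge0$ whenever $u\in e$. Lemmas 9–11 give $\Gamma\ge0$ for every triple. The theorem follows from Lemma 8. ∎

## 5 Approximating the Consensus Clustering

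We now combine the two preceding sections to prove our main result.

**Theorem 12.** *For every $\epsilon>0$, there is a randomized algorithm for consensus clustering whose output has expected objective value at most $(6/5+\epsilon)\mathrm{OPT}$. Its expected running time is $O(nd^2)+d^{\mathrm{poly}(1/\epsilon)}$.*

**Description of the algorithm.** We may assume $\epsilon\le1$. The algorithm builds three candidates and keeps the best one.

**Algorithm 2: Consensus**

1. Compute $w$. If the majority graph is a disjoint union of cliques, return these cliques.
2. Compute $x$ and $C_{\rm LP}$ by Theorem 5, with accuracy $5\epsilon/6$.
3. Let $C_{\rm in}$ be an input of minimum objective value.
4. Compute $C_{\rm maj}$ by running Algorithm 1 with $x$.
5. Return the best of $C_{\rm LP}$, $C_{\rm in}$ and $C_{\rm maj}$.

**Running time.** Computing $w$ and evaluating all the inputs by (1) takes $O(nd^2)$ time. Theorems 5 and 7 bound the remaining steps.

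**Approximation guarantee.** We show that a fixed weighted average of the three candidates is good.

*Proof of Theorem 12.* By Lemma 2, the output is optimal if the algorithm stops in Step 1, and $\mathrm{OPT}\ge1$ otherwise. In the latter case, condition on $x$.

A uniformly random input separates $e$ with probability $w_e$, and $C_{\rm in}$ is at least as good as a random input. Together with Theorems 5 and 7, this gives
$$\begin{aligned}
\mathrm{Obj}(C_{\rm in})&\le\sum_e\big(2w_e-2w_e^2\big),\\
\mathbb E[\mathrm{Obj}(C_{\rm maj})]&\le\sum_e\Big(w_e+2w_e^2+(1-2w_e)\frac{6x_e^2}{1+x_e}\Big),\\
3\,\mathbb E[\mathrm{Obj}(C_{\rm LP})]&=\sum_e\Big(3w_e+(1-2w_e)\frac{6x_e}{1+x_e}\Big).
\end{aligned}$$
Add the three lines. The overlap terms $2w_e^2$ cancel, and the two fractions sum to $6x_e$. The right-hand sides therefore add up to exactly $6\,\mathrm{cost}(x)$.

The coefficients on the left sum to $5$. So the best candidate has expected objective value at most $\frac65\mathrm{cost}(x)$. Taking the expectation over $x$ gives the bound
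$$\tfrac65\big(1+\tfrac{5\epsilon}6\big)\mathrm{OPT}=\big(\tfrac65+\epsilon\big)\mathrm{OPT}.\qquad∎$$

The output never costs less than $\mathrm{OPT}$. By Markov's inequality, the best of $O(\epsilon^{-1}\log d)$ independent runs is therefore a $(6/5+2\epsilon)$-approximation with high probability.

## 6 Improved Correlation Clustering under the Triangle Inequality

In this section, the weights form an arbitrary metric, so there are no input clusterings to sample.

**Theorem 13.** *For every fixed $\epsilon>0$, there is a randomized polynomial-time $(4/3+\epsilon)$-approximation algorithm for weighted instances in which $w$ is a metric.*

**Description of the algorithm.** After the test of Lemma 2, compute $x$ and $C_{\rm LP}$ by Theorem 5, with accuracy $3\epsilon/4$. Compute $C_{\rm piv}$ by the pivoting algorithm of [ACN08], in which a pivot accepts its neighbors in the majority graph. Return the better of the two.

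*Proof of Theorem 13.* Condition on $x$. We first claim that
$$\mathbb E[\mathrm{Obj}(C_{\rm LP})]+\mathrm{LB}\le2\,\mathrm{cost}(x). \tag{5}$$
We check this pair by pair. If $w_e\le1/2$, it follows from $2x_e/(1+x_e)\le2x_e$. If $w_e>1/2$, then $2x_e/(1+x_e)\ge x_e$ shows that the pair costs no more in $C_{\rm LP}$ than in $x$. Its contribution $p_e$ to $\mathrm{LB}$ is also at most its cost in $x$.

Next, apply Lemma 8 to $C_{\rm piv}$ with budgets $2\min(w_e,p_e)$. A pair that is decided in agreement with the majority graph has nonnegative slack. A pair can be decided otherwise only in a triple with two edges $e_1,e_2$ and a non-edge $e_3$. For such a triple,
$$\Gamma=2(w_1+w_2+p_3)-(p_1+p_2+w_3)=3(w_1+w_2-w_3)\ge0.$$
Hence $\mathbb E[\mathrm{Obj}(C_{\rm piv})]\le2\,\mathrm{LB}$. Together with (5), this gives
$$2\,\mathbb E[\mathrm{Obj}(C_{\rm LP})]+\mathbb E[\mathrm{Obj}(C_{\rm piv})]\le4\,\mathrm{cost}(x).$$
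The better clustering thus costs at most $\frac43\mathrm{cost}(x)$ in expectation, and Theorem 5 completes the proof. ∎

**Implications for three inputs.** When $n=3$, every $\min(w_e,p_e)$ is $0$ or $1/3$, so $\mathrm{Obj}(C_{\rm in})\le\frac43\mathrm{LB}$. By (5),
$$4\,\mathbb E[\mathrm{Obj}(C_{\rm LP})]+3\,\mathrm{Obj}(C_{\rm in})\le8\,\mathrm{cost}(x).$$
Algorithm 2 is therefore an $(8/7+\epsilon)$-approximation in this APX-hard case.

## 7 Conclusion and Future Work

We have shown that consensus clustering can be approximated within $6/5+\epsilon$, below the long-standing ratio $4/3$. The proof uses the overlap between the errors of the inputs twice: as a saving for the best input, and as the budget for a majority vote.

The exact approximation threshold remains open, and we do not claim that $6/5$ is optimal. Our triple inequality holds with equality when both $w$ and $x$ take the values $(1/2,1/2,1)$, so a smoother voting rule is a natural next step. It would also be useful to avoid the cluster LP, which dominates the running time, and to find comparable guarantees for the min-max and fair versions of the problem.
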